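\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\G{{\bf G}}
\def\LL{{\bf L}}
\def\O{{\cal O}}
\def\X{{\cal X}}
\def\C{{\cal C}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\cK{{\cal K}}
\def\ov{\overline}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\endproof{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf A sharp threshold for single-shock solutions to scalar balance laws with singular nonlocal sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar balance laws with a convex flux and a singular convolution source, for initial data with one downward jump, near which the derivative may be unbounded. A piecewise regular solution with a single shock exists when an explicit one-sided quantity $\kappa$ is smaller than $1$, and no solution with a single shock exists when $\kappa>1$. The growth allowed for the $H^2$ norm of the datum near the jump is optimal. In particular, the well-posedness theorem of Bociu, Ftaka, Nguyen and Schino for data behaving like $|x|^\alpha$ extends from $3/4<\alpha<1$ to the whole range $0<\alpha<1$.
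\medskip

\noindent{\bf AMS Mathematics Subject Classification.} 35L67, 35B65, 76B15.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\bel{BL}
u_t+f(u)_x~=~\G[u],\qquad u(0,\cdot)~=~\bar u,
\eeq
on the real line. The flux $f\in\C^3(\R)$ is strictly convex, with $f''$ allowed to vanish, and
\[
\G[v](x)~=~\lim_{\ve\to0+}\int_{|y-x|>\ve}K(x-y)\,v(y)\,dy .
\]
The hypotheses on the kernel are those of \cite{BFNS}:
\begin{itemize}
\item[{\bf (H1)}] $K\in\C^2(\R\setminus\{0\})$ and $K=K_1+K_2$, where $K_1$ is odd and $K_2\in\LL^1(\R)$;
\item[{\bf (H2)}] $|K^{(i)}(x)|\le C|x|^{-i-1}$ for $i=0,1,2$.
\end{itemize}
By the Calder\'on--Zygmund theorem \cite[Sections 5.3--5.4]{Gr}, there is a constant $C_K$ such that
\bel{CZ}
\|\G[v]\|_{\LL^p(\R)}~\le~\frac{C_K}{p-1}\,\|v\|_{\LL^p(\R)}\qquad\hbox{for all }1<p\le2 .
\eeq

The choice $f(u)=u^2/2$, $K(x)=1/(\pi x)$ gives the Burgers--Hilbert equation of Biello and Hunter \cite{BiH}. For this model, the life span and the breakdown of smooth solutions are treated in \cite{CCG,HI,Y}. Bressan and Nguyen \cite{BN} obtained global entropy solutions in $\LL^2$, and De Nitti \cite{DN} has recently proved that they are unique. Global existence and wave breaking for more general fluxes and kernels are due to Ftaka and Nguyen \cite{FN}. Piecewise regular solutions of the Burgers--Hilbert equation were constructed by Bressan and Zhang \cite{BZ}, and in \cite{BGGN} for a wider class of data with singularities of the type $|x|\ln|x|$. Stability of the solutions in \cite{BZ} was proved in \cite{KV}.

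The result closest to ours is that of Bociu, Ftaka, Nguyen and Schino \cite[Theorem 2.1]{BFNS}. It concerns data of the form
\bel{IC}
\bar u~=~\ov w+\bar v,\qquad \ov w\in H^2(\R\setminus\{0\}),\quad \ov w(0-)>\ov w(0+),\quad \bar v\in\X_\alpha,
\eeq
where $\X_\alpha$ consists of the functions $v\in\C^0_c(\R)\cap\C^4(\R\setminus\{0\})$ with $|v^{(i)}(x)|\le C(1+|x|^{\alpha-i})$ for $1\le i\le4$. For $3/4<\alpha<1$, those authors obtain a unique local piecewise regular solution, whose traces on the shock have time derivatives of size $t^{\alpha-1}$. They ask for the best lower bound on $\alpha$ \cite[Remark 2.2]{BFNS}.

We show that every $\alpha>0$ is admissible, and that the obstruction occurs at the scale $\bar u'(x)\sim-1/|x|$. To see where it comes from, drop the source. The characteristic issuing from a point $\xi$ near the jump approaches the shock with some relative speed $b$, and is absorbed at time about $|\xi|/|b|$. The gradient along it blows up when $1+tf''(\bar u(\xi))\bar u'(\xi)$ vanishes. Our main theorem says that the comparison of these two times remains decisive in the presence of $\G$, provided that the $H^2$ norm of $\bar u$ on
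\[
\Omega_\delta~\doteq~\R\setminus[-\delta,\delta]
\]
is at most $\exp\big(o(\delta^{-1/2})\big)$. At the rate $\exp(C\delta^{-1/2})$ this is no longer true.

We use the following notions of solution.

\begin{definition}
A {\bf weak solution} of (\ref{BL}) on $[0,T]$ is a distributional solution $u\in\C([0,T];\LL^2(\R))$ with $f(u)\in\LL^1_{loc}$ and $u(0,\cdot)=\bar u$. It is an {\bf entropy solution} if $f(u)-f(0)\in\LL^1\big([0,T];\LL^1(\R)+\LL^2(\R)\big)$ and, for every $k\in\R$,
\[
|u-k|_t+\big[{\rm sign}(u-k)(f(u)-f(k))\big]_x~\le~{\rm sign}(u-k)\,\G[u]
\]
in the sense of distributions.
\end{definition}
The condition on $f(u)-f(0)$ is automatic if $u$ is bounded, or if $f$ has at most quadratic growth.

\begin{definition}\label{d:pr}
A weak solution has a {\bf single shock} if there is a curve $y\in\C^1([0,T])$ such that the restrictions of $u$ to $\{x<y(t)\}$ and to $\{x>y(t)\}$ extend continuously to the closures of these sets, with traces $u^-(t)>u^+(t)$. Such a solution is {\bf piecewise regular} if, in addition,
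\[
\sup_{t\in[0,T]}\|u(t,y(t)+\cdot)\|_{H^2(\Omega_\delta)}~<~\infty\qquad\hbox{for all }\delta>0,
\]
and $\frac{d}{dt}u(t,x(t))=\G[u(t,\cdot)](x(t))$ along the characteristics $\dot x=f'(u(t,x))$, off the shock.
\end{definition}
A single shock satisfies the Rankine--Hugoniot condition
\bel{RH}
\dot y(t)~=~s\big(u^-(t),u^+(t)\big),\qquad s(w^-,w^+)~\doteq~\frac{f(w^-)-f(w^+)}{w^--w^+}\,.
\eeq
A piecewise regular solution is bounded, is locally Lipschitz off the shock, and jumps downward. Since $f$ is convex, it is an entropy solution. The definition in \cite{BFNS} also requires
\bel{H1b}
\sup_{t\in[0,T]}\|u(t,\cdot)\|_{H^1(\R\setminus\{y(t)\})}~<~\infty .
\eeq
For $\alpha\le1/2$ this can fail already at $t=0$, so we treat it as a separate property.

Section \ref{s:main} states the results and sets up the construction. The source term is estimated in Section \ref{s:source}. Existence and uniqueness are proved in Section \ref{s:ex}, and the two nonexistence statements in Section \ref{s:non}. The Appendix collects the local bounds on $\G$ used along the way.

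\section{Main results}\label{s:main}

We place the initial jump at the origin and make two assumptions on the datum.
\begin{itemize}
\item[{\bf (A1)}] The limits $\bar u^\pm\doteq\bar u(0\pm)$ are finite, $\bar u^->\bar u^+$, $\bar u\in H^2(\Omega_\delta)$ for all $\delta>0$, and
\bel{growth}
\lim_{\delta\to0+}\sqrt\delta\cdot\ln\big(1+\|\bar u\|_{H^2(\Omega_\delta)}\big)~=~0 .
\eeq
\item[{\bf (A2)}] For each choice of sign, either $f''(\bar u^\pm)>0$, or $x\bar u'(x)$ stays bounded as $x\to0\pm$.
\end{itemize}
If $f''>0$, then {\bf (A2)} is no restriction. Set $\bar s\doteq s(\bar u^-,\bar u^+)$ and $\bar b_\pm\doteq f'(\bar u^\pm)-\bar s$, so that $\bar b_+<0<\bar b_-$. Define
\bel{kappa}
\kappa~\doteq~\max_{\pm}~\limsup_{x\to0\pm}~\frac{-|x|\,f''(\bar u(x))\,\bar u'(x)}{|\bar b_\pm|}\,.
\eeq
This quantity depends neither on $K$ nor on the size of the positive slopes of $\bar u$.

\begin{theorem}\label{t:main}
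Let $\bar u$ satisfy {\bf (A1)}--{\bf (A2)}.
\begin{itemize}
\item[(i)] If $\kappa<1$, then for some $T>0$ the problem (\ref{BL}) has a piecewise regular solution with a single shock on $[0,T]$. It is the only entropy solution on this interval.
\item[(ii)] If $\kappa>1$, then there is no $T>0$ for which (\ref{BL}) has a weak solution with a single shock on $[0,T]$.
\end{itemize}
\end{theorem}

For data of power type we also describe the solution near the shock. Write
\[
\sigma(t)\doteq u^-(t)-u^+(t),\qquad b_\pm(t)\doteq f'(u^\pm(t))-\dot y(t),\qquad \Lambda(x)\doteq\int_{\pm1}^xK(z)\,dz\quad\hbox{for }\pm x>0 .
\]

\begin{theorem}\label{t:alpha}
Let $0<\alpha<1$. Let $\bar u$ be as in (\ref{IC}) or, more generally, assume that $\bar u^->\bar u^+$ and that, for some $C,N>0$,
\bel{power}
|\bar u'(x)|\le C|x|^{\alpha-1}\quad(0<|x|\le1),\qquad \|\bar u\|_{H^2(\Omega_\delta)}\le C\delta^{-N}\quad(0<\delta\le1).
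\eeq
Then Theorem \ref{t:main}(i) applies. The traces $u^\pm$ are locally Lipschitz on $]0,T]$, and there is a constant $\Gamma$ such that
\bel{trace}
|\dot u^\pm(t)|~\le~\Gamma\,t^{\alpha-1}\qquad\hbox{for a.e. }t\in[0,T],
\eeq
and, for $0<t\le T$ and $0<\pm x\le1/\Gamma$,
\bel{expansion}
\left|u(t,y(t)+x)-u^\pm(t)+\frac{\sigma(t)}{b_\pm(t)}\int_0^x\Lambda(z)\,dz\right|~\le~\Gamma\,|x|\,t^{\alpha-1}.
\eeq
If $\alpha>1/2$, then (\ref{H1b}) holds as well.
\end{theorem}

The last theorem shows that the limit in (\ref{growth}) cannot be replaced by a bound.

\begin{theorem}\label{t:growth}
For the Burgers--Hilbert equation there is a compactly supported datum $\bar u$, smooth outside the origin, with
\[
\bar u^\pm=\mp1,\qquad \kappa=0,\qquad \sup_{0<\delta\le1}\sqrt\delta\cdot\ln\big(1+\|\bar u\|_{H^2(\Omega_\delta)}\big)<\infty,
\]
for which no weak solution with a single shock exists on any interval $[0,T]$.
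\end{theorem}

Throughout, $\eta:\R\to[0,1]$ is a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\begin{remark}
Theorem \ref{t:alpha} answers the question in \cite[Remark 2.2]{BFNS}. If (\ref{H1b}) is part of the definition of solution, the exact condition is $\alpha>1/2$, because $\eta(x)|x|^\alpha\notin H^1(\R\setminus\{0\})$ for $\alpha\le1/2$. Without (\ref{H1b}), every $\alpha>0$ is allowed.
\end{remark}

\begin{remark}
Both outcomes occur when $\kappa=1$. Take $f(u)=u^2/2$, $K=0$, and the odd datum given for $x>0$ by
\[
\bar u(x)=-\eta(x)\exp\int_0^x\frac{k(z)}{z}\,dz,\qquad k(z)=\sum_{n\ge2}k_n\,\eta\big(8^n(z-2^{-n})\big).
\]
If $0\le k_n\to1$, then {\bf (A1)}--{\bf (A2)} hold and $\kappa=1$. By symmetry the shock stays at the origin. For $0<\xi\le1$, the Jacobian $1+t\bar u'(\xi)$ equals $1-k(\xi)$ at the time when the line $\xi+t\bar u(\xi)$ reaches the shock. Hence a piecewise regular solution with a single shock exists for $k_n=1-1/n$, but not for $k_n=1+1/n$.
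\end{remark}

The rest of this section prepares the proof of Theorem \ref{t:main}(i), so we assume $\kappa<1$. In \cite{BFNS,BGGN,BZ} the solution is written as an explicit corrector plus a remainder in $H^2(\R\setminus\{0\})$. We use no corrector. We let the $H^2$ norm grow near the shock, and use the fact that only its logarithm enters the bound on $\G[u]_x$.

\subsection{Coordinates attached to the shock}
Following \cite{BZ}, we take $x-y(t)$ as the new space variable. The equation becomes
\bel{BL1}
u_t+\Big(f'(u)-s\big(u(t,0-),u(t,0+)\big)\Big)u_x~=~\G[u],\qquad x\ne0 .
\eeq
Fix $\ve\in\,]0,1/2[$ with $\kappa<(1-\ve)^2$. Next fix $\mu\in\,]0,1]$ such that $2\mu<\bar u^--\bar u^+$ and
\bel{mu}
\big|f'(w)-s(w^-,w^+)-\bar b_\pm\big|~\le~\ve|\bar b_\pm|
\eeq
whenever $|w-\bar u^\pm|\le2\mu$, $|w^--\bar u^-|\le\mu$ and $|w^+-\bar u^+|\le\mu$. Finally, fix $r_0\in\,]0,1]$ such that
\bel{r0}
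|\bar u(\xi)-\bar u^\pm|\le\mu,\qquad |\xi|\,f''(\bar u(\xi))\,\bar u'(\xi)\ge-(1-\ve)^2|\bar b_\pm|\qquad\hbox{for }0<\pm\xi\le r_0 .
\eeq
By {\bf (A2)} we may also assume that, on each of these two intervals, either $f''(\bar u(\xi))$ has a positive lower bound or $\xi\bar u'(\xi)$ is bounded.

\subsection{A class of functions adapted to the datum}
For $0<\delta\le1$ define
\[
L(\delta)~\doteq~\sup_{0<\theta\le1}\sqrt\theta\,\Big[1+|\ln(\theta\delta)|+\ln\big(1+\|\bar u\|_{H^2(\Omega_{\theta\delta})}\big)\Big].
\]
Then $L$ is nonincreasing, $\sqrt\delta\,L(\delta)$ is nondecreasing, and by {\bf (A1)}
\bel{L1}
L(\delta)\ge1+|\ln\delta|,\qquad \|\bar u\|_{H^2(\Omega_\delta)}\le e^{L(\delta)},\qquad \lim_{\delta\to0+}\delta L^2(\delta)=0 .
\eeq
The monotonicity of $\sqrt\delta\,L(\delta)$ gives, for $0<\theta\le1$,
\bel{L2}
L(\theta\delta)\le\theta^{-1/2}L(\delta),\qquad L(\delta)\le L(1)\,\delta^{-1/2},\qquad L(\delta-\delta^2/2)\le L(\delta)+L(1).
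\eeq
We write
\[
\rho(x)~\doteq~\min\{|x|,1\},\qquad \ell(x)~\doteq~L(\rho(x)).
\]
The Sobolev inequality on a half line yields $|\bar u'(x)|\le e^{\ell(x)}$.

Consider the Fr\'echet space of functions on $[0,T]\times(\R\setminus\{0\})$ that extend continuously to each of the two closed half strips, with the topology of uniform convergence on bounded sets. Given $M\ge1$ and $T\le1$, let $\cS$ be the closed convex subset of those $v$ such that, for all $t\in[0,T]$, $x\ne0$ and $0<\delta\le1$,
\bel{S1}
|v(t,x)-\bar u(x)|\le\mu,\qquad \|v(t,\cdot)\|_{\LL^2}\le M,\qquad \|v(t,\cdot)\|_{H^2(\Omega_\delta)}\le Me^{4L(\delta)},
\eeq
\bel{S2}
|v_x(t,x)|~\le~M\left(\min\Big\{\frac1t,\,e^{\ell(x)}\Big\}+\frac1{\rho(x)}\right).
\eeq

\subsection{Plan of the construction}
Given $v\in\cS$, we freeze the source and the shock speed, setting
\bel{gs}
g(t,\cdot)~\doteq~\G[v(t,\cdot)],\qquad s_v(t)~\doteq~s\big(v(t,0-),v(t,0+)\big),
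\eeq
and we solve the quasilinear problem
\bel{frozen}
u_t+\big(f'(u)-s_v(t)\big)u_x~=~g(t,x)\quad(x\ne0),\qquad u(0,\cdot)=\bar u .
\eeq
For $M$ large and then $T$ small, the map $v\mapsto u$ will be continuous from $\cS$ into a compact subset of $\cS$. A fixed point solves (\ref{BL1}).

In Sections \ref{s:source} and \ref{s:ex}, $C$ and $c$ are positive constants that depend only on $f,K,\bar u$, and not on $M,T,v$. The symbol $o(1)$ denotes a quantity that tends to zero as $T\to0$ with $M$ fixed, uniformly in $v$ and in all other variables.

\section{Estimates on the source term}\label{s:source}

\begin{lemma}\label{l:g}
Let $v\in\cS$ and let $g$ be as in (\ref{gs}). For $x\ne0$ and $0<\delta\le1$,
\bel{g1}
|g(t,x)|\le CM\ell(x),\qquad |g_x(t,x)|\le CM\ell(x)\left(\min\Big\{\frac1t,\,e^{2\ell(x)}\Big\}+\frac1{\rho(x)}\right),
\eeq
\bel{g2}
\|g(t,\cdot)\|_{H^2(\Omega_\delta)}~\le~CMe^{4L(\delta)} .
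\eeq
The functions $g$ and $g_x$ are continuous on $[0,T]\times(\R\setminus\{0\})$. If $v_n\to v$ in $\cS$, then the corresponding sources converge locally uniformly on this set.
\end{lemma}
{\bf Proof.} {\bf 1.} Write $\rho=\rho(x)$, $\ell=\ell(x)$ and $I=[x-\rho/2,x+\rho/2]$. Since $L(\rho/2)\le\sqrt2\,\ell$, we have
\[
\|v_x(t,\cdot)\|_{\LL^\infty(I)}\le2M\Big(\min\{1/t,e^{2\ell}\}+1/\rho\Big)\le4Me^{2\ell},\qquad \|v_{xx}(t,\cdot)\|_{\LL^2(I)}\le Me^{6\ell}.
\]
The bound on $g$ follows from Lemma \ref{A1} with $\beta=1/2$ and $d=e^{-2\ell}$. The bound on $g_x$ follows from Lemma \ref{A2} with $r=\rho$, $\gamma=0$ and $d=e^{-12\ell}$. Lemma \ref{A3} with $d=\delta^2/2$, combined with (\ref{L1})--(\ref{L2}), gives (\ref{g2}).
\medskip

{\bf 2.} If $v_n\to v$ in $\cS$ and $t_n\to t$, then $v_n(t_n,\cdot)\rightharpoonup v(t,\cdot)$ weakly in $\LL^2$. Hence $\G[v_n(t_n,\cdot)]\rightharpoonup g(t,\cdot)$. By (\ref{g2}) and compact embedding, the convergence holds in $\C^1_{loc}(\R\setminus\{0\})$. Both continuity statements follow.
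\endproof

We now integrate these bounds along curves that approach the shock transversally. Set $c_0\doteq\min\{r_0/4,\,|\bar b_-|/2,\,|\bar b_+|/2\}$.

\begin{lemma}\label{l:int}
Let $0<t\le T$, and let $X:[0,t]\to\R\setminus\{0\}$ be continuous, with $X(t)=x$ and
\bel{trans}
\rho(X(\tau))~\ge~c_0\big(\rho(x)+t-\tau\big)\qquad\hbox{for all }\tau\in[0,t].
\eeq
If $g$ satisfies (\ref{g1}), then
\bel{int1}
\int_0^t|g(\tau,X(\tau))|\,d\tau\le CM\sqrt t,\qquad \int_0^t(t-\tau)\,|g_x(\tau,X(\tau))|\,d\tau=o(1).
\eeq
Moreover, $\Theta\doteq\int_0^t|g_x(\tau,X(\tau))|\,d\tau$ satisfies
\bel{int2}
\Theta\le CM\big(t^{-1}+\rho(x)^{-1/2}\big),\qquad \Theta\le CM\ell^2(x),\qquad \rho(x)\,\Theta=o(1).
\eeq
\end{lemma}
{\bf Proof.} {\bf 1.} By (\ref{L2}) and (\ref{trans}), $\ell(X(\tau))\le C(\rho(x)+t-\tau)^{-1/2}$. This gives the first bound in (\ref{int1}). Along the curve we have $|g_x|\le CM(g_1+g_2)$, where
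\[
g_1(\tau)\doteq\ell(X(\tau))\min\big\{1/\tau,\,e^{2\ell(X(\tau))}\big\},\qquad g_2(\tau)\doteq\frac{\ell(X(\tau))}{\rho(X(\tau))}\le C\big(\rho(x)+t-\tau\big)^{-3/2}.
\]
We use the elementary inequality
\bel{elem}
\int_0^1\min\{1/\tau,e^a\}\,d\tau~\le~1+a\qquad(a\ge0).
\eeq
On $[0,t/2]$ one has $\ell(X(\tau))\le CL(t)$, while on $[t/2,t]$ one has $g_1\le Ct^{-1}(t-\tau)^{-1/2}$. Therefore
\[
t\int_0^tg_1\,d\tau\le C\big(tL^2(t)+\sqrt t\big),\qquad \int_0^t(t-\tau)g_2\,d\tau\le C\sqrt t,\qquad \int_0^tg_2\,d\tau\le C\rho(x)^{-1/2}.
\]
Since $tL^2(t)\to0$ as $t\to0$, we obtain the second bound in (\ref{int1}) and the first in (\ref{int2}).
\medskip

{\bf 2.} We also have $\ell(X(\tau))\le C\ell(x)$. Hence (\ref{elem}) and (\ref{trans}) give
\[
\Theta~\le~CM\ell(x)\cdot\min\big\{\ell(x),\,Te^{C\ell(x)}\big\}.
\]
This contains the second bound in (\ref{int2}). For the third, use the first entry of the minimum when $|x|$ is small, recalling that $\rho(x)\ell^2(x)\to0$ as $x\to0$, and use the second entry otherwise.
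\endproof

\section{Local existence and uniqueness below the threshold}\label{s:ex}

\subsection{Solutions with a frozen source}
Fix $v\in\cS$. For $\xi\ne0$, let $(X,U)(t,\xi)$ be the maximal solution, in the region $t\le T$, $X\ne0$, of
\bel{char}
\dot X=f'(U)-s_v(t),\qquad \dot U=g(t,X),\qquad (X,U)(0)=(\xi,\bar u(\xi)).
\eeq
By Lemma \ref{l:g}, it is a $\C^1$ function of $(t,\xi)$. The derivatives $J\doteq X_\xi$ and $P\doteq U_\xi$ solve
\bel{JP}
\dot J=f''(U)\,P,\qquad \dot P=g_x(t,X)\,J,\qquad (J,P)(0)=(1,\bar u'(\xi)).
\eeq
Put $V\doteq1+2\max\{|f'(w)|:|w|\le\|\bar u\|_{\LL^\infty}+1\}$, and assume $VT\le r_0/2$.

\begin{lemma}\label{l:char}
If $T$ is small enough, depending on $M$, then the following holds as long as the solution of (\ref{char}) exists.
\begin{itemize}
\item[(i)] $|U-\bar u(\xi)|\le CM\sqrt t\le\mu/2$ and $|\dot X|\le V$. If $0<\pm\xi\le r_0$, then $|\dot X-\bar b_\pm|\le\ve|\bar b_\pm|$. Moreover, (\ref{trans}) holds, and
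\bel{mono}
|X(\tau)|~\ge~\min\{|X(t)|,\,r_0/2\}\qquad\hbox{for }\tau\le t .
\eeq
\item[(ii)] With $m(t)\doteq1+t|\bar u'(\xi)|$ and $\Theta$ as in Lemma \ref{l:int},
\bel{Jm}
c\,m(t)\le J(t)\le C\,m(t),\qquad |P(t)-\bar u'(\xi)|\le C\,m(t)\,\Theta .
\eeq
\end{itemize}
\end{lemma}
{\bf Proof.} {\bf 1.} Suppose that $|U-\bar u(\xi)|\le\mu$ on $[0,t]$. Then $|\dot X|\le V$. If $0<\pm\xi\le r_0$, then (\ref{mu})--(\ref{r0}) give $|\dot X-\bar b_\pm|\le\ve|\bar b_\pm|$, so $|X|$ decreases at a rate of at least $|\bar b_\pm|/2$. If $|\xi|>r_0$, then $|X|>r_0/2$. In both cases (\ref{trans}) and (\ref{mono}) hold. By (\ref{int1}), $|U(t)-\bar u(\xi)|\le CM\sqrt t$, which is at most $\mu/2$ for $T$ small. A continuity argument proves (i). In particular, a characteristic can stop before time $T$ only by reaching the origin.
\medskip

{\bf 2.} We claim that $J_0(t)\doteq1+tf''(\bar u(\xi))\bar u'(\xi)$ satisfies
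\bel{J0}
J_0(t)~\ge~c\,m(t).
\eeq
For $|\xi|>r_0$ this holds when $T$ is small, since $\bar u'$ is bounded there. For $0<\pm\xi\le r_0$, part (i) gives
\[
t~\le~\frac{|\xi|}{(1-\ve)|\bar b_\pm|}\,,
\]
so $J_0(t)\ge\ve$ by (\ref{r0}). If $\xi\bar u'(\xi)$ is bounded on this side, then $m(t)\le C$ and (\ref{J0}) follows. Otherwise $f''(\bar u(\xi))\ge c$, and $t|\bar u'(\xi)|\le C|J_0(t)-1|\le CJ_0(t)$, which again gives (\ref{J0}).
\medskip

{\bf 3.} By (\ref{JP}),
\[
J(t)-J_0(t)=\bar u'(\xi)\int_0^t\big[f''(U)-f''(\bar u(\xi))\big]d\tau+\int_0^tf''(U(\tau))\int_0^\tau g_x(\tau',X(\tau'))J(\tau')\,d\tau'd\tau .
\]
Part (i) and (\ref{int1}) yield $|J(t)-J_0(t)|\le o(1)\big(m(t)+\max_{[0,t]}|J|\big)$. Since $|J_0|\le Cm$ and $m$ is nondecreasing, we first get $\max_{[0,t]}|J|\le Cm(t)$, and then $J=J_0+o(1)\,m$. With (\ref{J0}), this proves the bounds on $J$. The bound on $P$ follows from (\ref{JP}).
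\endproof

\begin{lemma}\label{l:map}
One can choose $M$, and then $T$, so that $\cS$ is nonempty and the following holds. For every $v\in\cS$, the formula $u(t,X(t,\xi))\doteq U(t,\xi)$ defines a $\C^1$ solution of (\ref{frozen}) on $[0,T]\times(\R\setminus\{0\})$. It belongs to $\cS$, and on each closed half strip it has a modulus of continuity independent of $v$. At $x=X(t,\xi)$,
\bel{ux}
|u_x(t,x)|~\le~C\min\big\{1/t,\,|\bar u'(\xi)|\big\}+C\,\Theta .
\eeq
\end{lemma}
{\bf Proof.} {\bf 1.} Fix $t$. The set of $\xi>0$ whose characteristic exists on $[0,t]$ is open, and contains $]r_0/2,\infty[$. Let $]\xi_1,\xi_2[$ be one of its components. We claim that $X(t,\xi)\to0$ as $\xi$ tends to a finite endpoint $\xi_*$. If $\xi_*=0$, this holds because $0<X(t,\xi)\le\xi$. If $\xi_*>0$, the characteristic from $\xi_*$ reaches the origin by time $t$. The neighboring ones then come arbitrarily close to the origin before time $t$, and keep moving toward it.

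Since $X(t,\cdot)$ is positive and increasing on the component, we must have $\xi_2=\infty$. So there is only one component, and $X(t,\cdot)$ maps it diffeomorphically onto $]0,\infty[$. The negative side is analogous. Hence $u$ is a well defined $\C^1$ solution of (\ref{frozen}). As $u_x=P/J$, the bound (\ref{ux}) follows from (\ref{Jm}).
\medskip

{\bf 2.} By (\ref{mono}), $|\bar u'(\xi)|\le e^{\ell(\xi)}\le Ce^{\ell(x)}$. Thus (\ref{ux}) and the last bound in (\ref{int2}) give, for $T$ small,
\bel{ux2}
|u_x(t,x)|~\le~C\Big(\min\{1/t,e^{\ell(x)}\}+1/\rho(x)\Big)~\le~Ce^{\ell(x)} .
\eeq
Let $\varpi$ be a modulus of continuity for $\bar u$ on each half line. Lemma \ref{l:char}(i), the first bound in (\ref{int2}) and the equation give
\[
|u(t,x)-\bar u(x)|\le CM\sqrt t+\varpi(Vt),\qquad |u_x|+|u_t|\le CM\big(t^{-1}+\rho(x)^{-1/2}\big).
\]
The first inequality controls the oscillation of $u$ for small $t$, and yields $|u-\bar u|\le\mu$. The second controls it for $t$ away from zero, since $\rho^{-1/2}$ is integrable near the origin. Hence $u$ extends to each closed half strip, with a modulus of continuity independent of $v$.
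\medskip

{\bf 3.} Fix $0<\delta\le1$ and set $\delta'\doteq\min\{\delta,r_0/2\}$, so that $L(\delta')\le L(\delta)+C$. Suppose that two functions $\phi,\psi$ satisfy
\bel{lag}
\big(J^{1/2}|\phi|\big)(t)~\le~C|\phi(0,\xi)|+C\int_0^t\big(J^{1/2}|\psi|\big)(\tau)\,d\tau
\eeq
along every characteristic with $|X(t)|>\delta$. Taking $\LL^2$ norms in $\xi$, and using $dx=J\,d\xi$ and (\ref{mono}), we find
\bel{eul}
\|\phi(t,\cdot)\|_{\LL^2(\Omega_\delta)}~\le~C\|\phi(0,\cdot)\|_{\LL^2(\Omega_{\delta'})}+C\int_0^t\|\psi(\tau,\cdot)\|_{\LL^2(\Omega_{\delta'})}\,d\tau .
\eeq
For $\delta=1$ we have $c\le J\le C$ on these characteristics, so (\ref{lag}) holds for $(\phi,\psi)=(u,g)$ and for $(\phi,\psi)=(u_x,g_x)$. If $MT\le1$, then (\ref{g2}) gives $\|u(t,\cdot)\|_{H^1(\Omega_1)}\le C$. Together with $|u|\le C$ and (\ref{ux2}), this yields
\bel{low}
\|u(t,\cdot)\|_{\LL^2}\le C,\qquad \|u_x(t,\cdot)\|_{\LL^2(\Omega_\delta)}+\|u_x^3(t,\cdot)\|_{\LL^2(\Omega_\delta)}\le Ce^{3L(\delta)} .
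\eeq

{\bf 4.} Let $I$ be a compact interval of points $\xi$ whose characteristics exist on $[0,t]$. The data and the coefficients of the linear system (\ref{JP}) are bounded in the algebra $H^1(I)$. Hence $J,P\in H^1(I)$, and (\ref{JP}) may be differentiated in $\xi$. The quantity $JP_\xi-PJ_\xi=J^3u_{xx}$ then satisfies
\[
\frac{d}{dt}\big(J^3u_{xx}\big)~=~J^3\big(g_{xx}-f'''(u)\,u_x^3\big).
\]
By (\ref{Jm}), $J(\tau)\le CJ(t)$ for $0\le\tau\le t$. Integrating in time and dividing by $J(t)^{5/2}$, we obtain (\ref{lag}) with $\phi=u_{xx}$ and $\psi=g_{xx}-f'''(u)u_x^3$. From (\ref{eul}), (\ref{g2}) and (\ref{low}),
\bel{high}
\|u(t,\cdot)\|_{H^2(\Omega_\delta)}~\le~C(1+MT)\,e^{4L(\delta)}~\le~Ce^{4L(\delta)} .
\eeq

{\bf 5.} The constants in (\ref{ux2}), (\ref{low}) and (\ref{high}) do not depend on $M$. Choose $M$ larger than all of them, and then $T$ so small that the preceding steps apply. Then $u\in\cS$. The same argument works with $g=0$ and with $\bar s$ in place of $s_v$, and it produces an element of $\cS$. So $\cS$ is nonempty.
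\endproof

\subsection{Uniqueness of entropy solutions}
For the Burgers--Hilbert equation, uniqueness is De Nitti's theorem \cite{DN}, proved by combining Kato's inequality with a logarithmic endpoint estimate. We need it for general $f$ and $K$, and give a short proof with the same two ingredients. The use of (\ref{CZ}) with $p$ close to the endpoint goes back to Yudovich \cite{Yu}.

\begin{lemma}\label{l:uniq}
Two entropy solutions of (\ref{BL}) on $[0,T]$ with the same datum $\bar u\in\LL^2(\R)$ coincide.
\end{lemma}
{\bf Proof.} {\bf 1.} For $R\ge e$ let $\omega(x)\doteq R/(R+|x|)$. We claim that, with $C_*$ depending only on $K$,
\bel{wlog}
\int\omega\,|\G[w]|\,dx~\le~C_*\ln R\cdot\left(\int\omega\,|w|\,dx+\frac{\|w\|_{\LL^2}}R\right)\qquad\hbox{for all }w\in\LL^2(\R).
\eeq
The region $|x|>R^4$ contributes at most $CR^{-1}\|w\|_{\LL^2}$, by the Cauchy--Schwarz inequality. Since $|\omega(x)-\omega(y)|\le R^{-1}|x-y|\,\omega(x)\omega(y)$, hypothesis {\bf (H2)} gives
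\[
\big|\omega(x)\G[w](x)-\G[\omega w](x)\big|~\le~CR^{-1}\omega(x)\,\|\omega w\|_{\LL^1}.
\]
The integral of the right side over $|x|\le R^4$ is at most $C\ln R\cdot\|\omega w\|_{\LL^1}$. Finally, put $\theta=1/\ln R$ and $1/p=1-\theta/2$. By H\"older's inequality and (\ref{CZ}),
\[
\int_{|x|\le R^4}|\G[\omega w]|\,dx~\le~(2R^4)^{\theta/2}\,\frac C\theta\,\|\omega w\|_{\LL^p}~\le~\frac{CR^{3\theta}}\theta\,\|\omega w\|_{\LL^1}^{1-\theta}\Big(\frac{\|w\|_{\LL^2}}R\Big)^\theta .
\]
As $R^\theta=e$, the claim follows.
\medskip

{\bf 2.} Let $w=u-\tilde u$ be the difference of the two solutions, and set $q(a,b)\doteq{\rm sign}(a-b)(f(a)-f(b))$. Kruzhkov's doubling of variables \cite{Kr} gives
\[
|w|_t+q(u,\tilde u)_x~\le~|\G[w]| .
\]
The solutions need not be bounded for this. Indeed, $q$ is continuous and $|q(a,b)|\le|f(a)|+|f(b)|$, so Vitali's theorem justifies the limit in the flux term.

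Test the inequality with $\omega(x)\eta(x/n)$ and let $n\to\infty$. The $\LL^2$ and $\LL^\infty$ norms of $\omega'$ are at most $R^{-1/2}$. Hence, by (\ref{wlog}), the function $E(t)\doteq\int\omega|w(t,x)|\,dx$ satisfies
\[
E(t)~\le~BR^{-1/2}+C_*\ln R\int_0^t\big(E(\tau)+BR^{-1}\big)\,d\tau,
\]
with $B$ independent of $R$. Gronwall's lemma yields $E(t)\le2BR^{C_*t-1/2}$. Letting $R\to\infty$, we get $w(t,\cdot)=0$ for $t\le1/(4C_*)$. Finitely many such steps cover $[0,T]$.
\endproof

\subsection{Proof of Theorem \ref{t:main}(i)}
By Lemma \ref{l:map} and Ascoli's theorem, the map $v\mapsto u$ sends the nonempty closed convex set $\cS$ into a compact subset of $\cS$. To check its continuity, let $v_n\to v$ in $\cS$. Then $s_{v_n}\to s_v$ uniformly, and the sources converge locally uniformly by Lemma \ref{l:g}. Given $x=X(t,\xi)\ne0$, continuous dependence for (\ref{char}) gives $(X_n,U_n)(t,\xi)\to(x,u(t,x))$. By equicontinuity, $u_n\to u$ in $\cS$.

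The Schauder--Tychonoff theorem now provides a fixed point $u$, which is a $\C^1$ solution of (\ref{BL1}) with $u(t,0-)>u(t,0+)$. It is bounded, and $u_t$ is bounded in $\LL^2(\Omega_\delta)$ for each $\delta>0$. Hence $u\in\C([0,T];\LL^2)$. Set $y(t)\doteq\int_0^ts_u(\tau)\,d\tau$. Then $u(t,x-y(t))$ satisfies (\ref{RH}), and is a piecewise regular solution of (\ref{BL}) with a single shock. Uniqueness follows from Lemma \ref{l:uniq}.
\endproof

\subsection{Proof of Theorem \ref{t:alpha}}
{\bf 1.} Data of the form (\ref{IC}) satisfy (\ref{power}) with $N=2$. In turn, (\ref{power}) implies {\bf (A1)}--{\bf (A2)}, $\kappa=0$, and $L(\delta)\le C(1+|\ln\delta|)$. Let $u$ be the fixed point found above, in the coordinates of (\ref{BL1}). From now on, constants may also depend on $M$ and $\alpha$.

By (\ref{trans}), the foot $\xi$ of the characteristic through $(t,x)$ satisfies $\rho(\xi)\ge c_0(\rho(x)+t)$. Thus (\ref{Jm}), (\ref{ux}) and the second bound in (\ref{int2}) give
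\bel{al1}
|\bar u'(\xi)|\le C(\rho(x)+t)^{\alpha-1},\qquad c\le J\le C,\qquad |u_x|+|u_t|\le C\rho(x)^{\alpha-1}.
\eeq
For $\alpha>1/2$ this proves (\ref{H1b}). For every $\alpha\in\,]0,1[$ it gives $|u(t,x)-u^\pm(t)|\le C\rho(x)^\alpha$ when $\pm x>0$. Comparing with the values at $x=\pm|t-\tau|$, we deduce
\bel{al2}
|u^\pm(t)-u^\pm(\tau)|~\le~C|t-\tau|^\alpha .
\eeq

{\bf 2.} Split $u=u_1+u_2$, where $u_1(t,x)\doteq\eta(x)u^\pm(t)$ for $\pm x>0$. The $x$-derivative of $u_1$ is $-\sigma(t)\delta_0$ plus a smooth, compactly supported function. Hence $\G[u_1]_x=-\sigma(t)K(x)+\O(1)$ for $x\ne0$. Since $|u_2|\le C\rho^\alpha$, Lemma \ref{A2} applies to $u_2$ with $r=|x|$, $\gamma=\alpha$, $B=C|x|^{\alpha-1}$, and with $d$ a fixed power of $|x|$. For $g=\G[u]$ and $0<|x|\le1$ we obtain
\bel{al3}
g_x(t,x)=-\sigma(t)K(x)+\O(1)\cdot|x|^{\alpha-1}\big(1+\big|\ln|x|\big|\big),\qquad g(t,x)=-\sigma(t)\Lambda(x)+\O(1).
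\eeq
The second formula follows from the first by integration from $\pm1$.
\medskip

{\bf 3.} Let $0<|x|\le r_0/2$. Along the characteristic through $(t,x)$ set $H(\tau)\doteq\sigma(\tau)J(\tau)/\dot X(\tau)$. Here $|\dot X|\ge c$, and by (\ref{g1}), (\ref{trans}) and (\ref{al1}) we have $|\dot U(\tau)|+|\dot J(\tau)|\le C(t-\tau)^{\alpha-1}$. Using also (\ref{al2}), we find
\[
|H(\tau)-H(t)|\le C(t-\tau)^\alpha,\qquad |K(X(\tau))|\le C(t-\tau)^{-1}.
\]
Therefore (\ref{JP}) and (\ref{al3}) give
\[
P(t)=\bar u'(\xi)-\int_0^tH(\tau)K(X(\tau))\dot X(\tau)\,d\tau+\O(1)=\bar u'(\xi)-H(t)\big[\Lambda(x)-\Lambda(\xi)\big]+\O(1).
\]
Both $\bar u'(\xi)$ and $\Lambda(\xi)$ are $\O(1)\cdot t^{\alpha-1}$, since $c_0t\le|\xi|\le1$. Dividing by $J(t)$, we get
\bel{al4}
u_x(t,x)~=~-\frac{\sigma(t)}{\dot X(t)}\,\Lambda(x)+\O(1)\cdot t^{\alpha-1}.
\eeq
In $u_t=g-\dot X(t)\,u_x$ the two terms containing $\Lambda(x)$ cancel. So $|u_t|\le Ct^{\alpha-1}$, uniformly as $x\to0\pm$, and this proves the local Lipschitz continuity of the traces and (\ref{trace}). Finally, $\dot X(t)=b_\pm(t)+\O(1)\cdot|x|^\alpha$. Integrating (\ref{al4}) in $x$ gives (\ref{expansion}).
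\endproof

\section{Nonexistence of solutions with a single shock}\label{s:non}

\subsection{Regularity of continuous solutions}
We first show that continuity alone forces a weak solution to be almost Lipschitz, with quantitative bounds. Continuous solutions of balance laws with a bounded source are known to be H\"older continuous; see \cite{Ca,D}. Here the source inherits the regularity of the solution, so the gain can be iterated. Step 2 below adapts the usual proof of semiconcavity for Hamilton--Jacobi equations \cite{CS}, and Step 4 follows Dafermos \cite{D}.

\begin{lemma}\label{l:reg}
Let $u$ be a weak solution, bounded on $[0,T]\times[-3,3]$, and set $g=\G[u]$. Assume that $u$ is continuous on an open set $\cU\subset\,]0,T[\,\times\,]-1,1[$, with values in a compact interval $I$ on which $f''\ge\lambda>0$. Let $d(t,x)$ be the distance to the complement of $\cU$ in the maximum norm, and suppose that $d\le d_0\le1/4$. Then, for $(t,x)\in\cU$, $d=d(t,x)$, $|x'-x|\le d/16$ and $1/4\le\beta\le1-d_0$,
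\[
|u(t,x)-u(t,x')|+(1-\beta)\,|g(t,x)-g(t,x')|\le C\Big(\frac{|x-x'|}d\Big)^\beta,\qquad |g(t,x)|\le C\big(1+|\ln d|\big).
\]
The constant depends only on $f,K,I$, on $\sup_t\|u(t,\cdot)\|_{\LL^2}$, and on the bound for $u$. Moreover, $\frac d{dt}u(t,X(t))=g(t,X(t))$ along every characteristic in $\cU$.
\end{lemma}
{\bf Proof.} {\bf 1.} For $1/4\le\gamma<1$, let $S_\gamma$ be the least number in $[1,\infty]$ such that
\[
|u(t,x)-u(t,x')|\le S_\gamma\big(|x-x'|/d(t,x)\big)^\gamma\qquad\hbox{for }(t,x)\in\cU,\quad|x'-x|<d(t,x).
\]
Fix $(t_0,x_0)\in\cU$, put $d=d(t_0,x_0)$, and let $Q$ be the square with this center and half side $d/16$. If $S_\gamma<\infty$, then Lemma \ref{A1}, with $d/4$ in place of $d$, shows that on $Q$
\bel{gQ}
|g(t,x)-g(t,x')|\le\frac{CS_\gamma}{1-\gamma}\Big(\frac{|x-x'|}d\Big)^\gamma,\qquad |g(t,x)|\le CS_\gamma\big(1+|\ln d|\big).
\eeq
The function $F(t,x)\doteq\int_{x_0}^xg(t,z)\,dz$ is continuous. Write $\Delta_hF(t,x)\doteq F(t,x+h)+F(t,x-h)-2F(t,x)$. If $\gamma\le1-d_0$, then (\ref{gQ}) gives
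\bel{DF}
|\Delta_hF(t,x)|~\le~CS_\gamma\,(h/d)^{1+\gamma}\qquad\hbox{whenever }h>0,~(t,x\pm h)\in Q .
\eeq
Since $g(t,\cdot)$ is bounded in $\LL^2$, this also holds for $\gamma=-1/2$, with $S_{-1/2}\doteq1$.
\medskip

{\bf 2.} By the equation, there is $Z\in\C^1(Q)$ with $Z_x=u$ and $Z_t=F-f(u)$. Let $f^*(p)\doteq\max_{w\in I}(pw-f(w))$. Its derivative is Lipschitz with constant $1/\lambda$. Along any piecewise $\C^1$ curve $Y$ in $Q$,
\bel{HJ}
\frac d{dt}Z(t,Y(t))~\le~f^*(\dot Y(t))+F(t,Y(t)),
\eeq
with equality when $Y$ is a characteristic.

Let $|x-x_0|\le d/64$, $0<h\le d/64$ and $0<\tau\le c_1d$, where $1/c_1\doteq64(1+\max_I|f'|)$. By Peano's theorem there is a characteristic $X$ through $(t_0,x)$, defined for $|t-t_0|\le\tau$. The curves
\[
Y_\pm(t)~\doteq~X(t)\pm h\big(1-|t-t_0|/\tau\big)
\]
stay in $Q$. Add (\ref{HJ}) for $Y_+$ and $Y_-$, and subtract twice the equality for $X$. Integration over $[t_0-\tau,t_0]$ bounds $\Delta_hZ(t_0,x)$ from above, and integration over $[t_0,t_0+\tau]$ bounds it from below. By (\ref{DF}), the result is
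\[
|\Delta_hZ(t_0,x)|~\le~\frac{h^2}{\lambda\tau}+C\tau S_\gamma\,(h/d)^{1+\gamma}.
\]
With $\tau=c_1d\,S_\gamma^{-1/2}(h/d)^{(1-\gamma)/2}$ and $\gamma'\doteq(1+\gamma)/2\ge1/4$, this becomes
\bel{DZ}
|\Delta_hZ(t_0,x)|~\le~C\sqrt{S_\gamma}\;h\,(h/d)^{\gamma'} .
\eeq

{\bf 3.} By (\ref{DZ}), the averages of $u(t_0,\cdot)$ over a subinterval of $[x_0-d/64,x_0+d/64]$ of length $h$, and over either half of it, differ by at most $C\sqrt{S_\gamma}(h/d)^{\gamma'}$. Halving repeatedly toward an endpoint and summing a geometric series, we see that the values at both endpoints differ from the average by at most $C\sqrt{S_\gamma}(h/d)^{\gamma'}$. For distances larger than $d/64$ we use the boundedness of $u$. Since $(t_0,x_0)$ was arbitrary,
\[
S_{(1+\gamma)/2}~\le~C_0\sqrt{S_\gamma}\qquad\hbox{if }\gamma=-1/2\hbox{ or }1/4\le\gamma\le1-d_0,
\]
with $C_0\ge1$ independent of $\gamma$. Starting from $\gamma=-1/2$, iterate until the exponent exceeds $1-d_0$. At every stage $S_\gamma\le C_0^2$. As $S_\gamma$ is nondecreasing in $\gamma$, we get $S_\beta\le C_0^2$. The stated bounds now follow from (\ref{gQ}). They also show that $g$ is continuous on $\cU$, since $g\in\C([0,T];\LL^2)$.
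\medskip

{\bf 4.} Let $X$ be a characteristic, and write $U_h(t)\doteq u(t,X(t)+h)$. Locally,
\[
\frac d{dt}\,\frac{Z(t,X+h)-Z(t,X)}h=\frac{F(t,X+h)-F(t,X)}h-\frac{f(U_h)-f(U_0)-f'(U_0)(U_h-U_0)}h\,.
\]
By the estimate with $\beta=3/4$, the last term is $\O(1)\cdot h^{1/2}$. Integrating in time and letting $h\to0+$, we obtain $\dot U_0=g(t,X)$.
\endproof

Now suppose that $u$ is a weak solution with a single shock, and that $f''(\bar u^+)>0$. Replacing $x$ by $x-\bar st$ and $f(u)$ by $f(u)-\bar su$, we may assume $\bar s=0$. Then $y(t)/t\to0$ as $t\to0$ by (\ref{RH}), and $b\doteq|\bar b_+|=-f'(\bar u^+)$. Fix $\theta\in\,]0,1[$. For small $r>0$ put $t_*\doteq\theta r/b$ and
\[
\cK_r\doteq[0,t_*]\times\Big[\frac{(1-\theta)r}2,\,2r\Big],\qquad \cU_r\doteq\Big]0,\frac{2r}b\Big[\,\times\,\Big]\frac{(1-\theta)r}4,\,3r\Big[ .
\]
In the rest of this section, constants are independent of $r$, and $o(1)$ refers to $r\to0$. The closure of $\cU_r$ lies to the right of the shock, and on it $u=\bar u^++o(1)$. Characteristics there have speed $-b+o(1)$. In particular, those starting at distance $o(r)$ from the point $r$ stay in $\cK_r$ up to time $t_*$.

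\begin{lemma}\label{l:two}
Let $r$ be small and $e^{-1/(3r)}\le h\le r$.
\begin{itemize}
\item[(i)] If $(t,x)\in\cK_r$, $t\ge Ch$ and $|x'-x|\le h$, then $|u(t,x)-u(t,x')|\le Ct^{-1}\sqrt{h|x-x'|}$.
\item[(ii)] Let $X_1,X_2$ be characteristics in $\cK_r$ with $|X_1-X_2|\le h$ on $[t_1,t_2]$. Then $w(t)\doteq u(t,X_1(t))-u(t,X_2(t))$ satisfies
\[
|w(t_2)-w(t_1)|~\le~Ch|\ln h|\Big(1+\ln\frac{t_2+h}{t_1+h}\Big)~\le~Ch\ln^2h .
\]
\end{itemize}
\end{lemma}
{\bf Proof.} Apply Lemma \ref{l:reg} on $\cU_r$, with $d_0=3r$ and $\beta=1-1/|\ln h|\ge1/2$. On $\cK_r$ we have $d(t,x)\ge ct$, and $(h/t)^\beta\le e\,h/t$. This gives (i). It also shows that $|\dot w(t)|\le Ch|\ln h|/t$ for $t\ge Ch$. For $0<t\le Ch$ we use $|\dot w(t)|\le C(1+|\ln t|)$. Integration yields (ii).
\endproof

\subsection{Proof of Theorem \ref{t:main}(ii)}
Assume that a weak solution with a single shock exists. The two sides of the shock play symmetric roles, so we may suppose that, for some $k>1$ and along a sequence $r\to0+$,
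\[
-r\,f''(\bar u(r))\,\bar u'(r)~\ge~k\,|\bar b_+| .
\]
By {\bf (A2)} this forces $\lambda_+\doteq f''(\bar u^+)>0$. We use the setting above, with $1/k<\theta<1$.

Take $h\doteq e^{-2L(r)}$. By (\ref{L1}), $h\le r^2$ and $r\ln^2h=o(1)$, so Lemma \ref{l:two} applies. On $[r,r+h]$ we have $|\bar u'(\xi)-\bar u'(r)|\le e^{L(r)}\sqrt h=1$. Let $X_1,X_2$ be characteristics starting at $r$ and $r+h$, and let $w$ be as in Lemma \ref{l:two}. Then
\[
\lambda_+w(0)~\ge~(1-o(1))\,\frac{kbh}r\,.
\]
As long as $w>0$, the two characteristics cannot meet, because $u$ is single valued. Their distance also decreases, so $0<X_2-X_1\le h$. Lemma \ref{l:two}(ii) then gives
\[
|w(t)-w(0)|~\le~Ch\ln^2h~=~o(1)\cdot w(0).
\]
By continuity, $w=(1+o(1))\,w(0)$ and $X_1<X_2$ on all of $[0,t_*]$. But then
\[
X_2(t_*)-X_1(t_*)~=~h-(1+o(1))\,\lambda_+w(0)\,t_*~\le~h\big(1-k\theta+o(1)\big)~<~0
\]
for $r$ small, a contradiction.
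\endproof

\subsection{Proof of Theorem \ref{t:growth}}
The datum will contain a sequence of steep increasing ramps. Each of them opens into a rarefaction, whose Hilbert transform compresses the characteristics immediately to its left.
\medskip

{\bf 1.} Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $]-\infty,0]$ and $\zeta=1$ on $[1,\infty[$. Put $r_n=2^{-n}$, $h_n=\exp(-10/\sqrt{r_n})$, and
\[
\bar u(x)\doteq\eta(x)\quad(x<0),\qquad \bar u(x)\doteq\eta(x)\Big[-1+\sum_{n\ge2}r_n\,\zeta\Big(\frac{x-r_n}{h_n}\Big)\Big]\quad(x>0).
\]
Then $\bar u^\pm=\mp1$, $\kappa=0$, and $\|\bar u\|_{H^2(\Omega_\delta)}\le\exp(C/\sqrt\delta)$ for $0<\delta\le1$. Assume that a weak solution with a single shock exists. We use Lemma \ref{l:two} with $b=1$, $\theta=1/2$ and $r=r_n$, for $n$ large. Write $h=h_n$ and $A\doteq|\ln h|=10/\sqrt r$. Let $X_1,X_2$ be characteristics starting at $r-h$ and $r$, and set
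\[
p(t)\doteq X_2(t)-X_1(t),\qquad w(t)\doteq u(t,X_1(t))-u(t,X_2(t))=-\dot p(t).
\]

{\bf 2.} Let $t\le r^2$, and let $Y$ be a characteristic on $[0,t]$ with $Y(0)=\xi\in[3r/4,5r/4]$. Put $D\doteq Y-X_2$ and
\[
D_0(\tau)~\doteq~D(0)+\tau\dot D(0)~=~\xi-r+\tau r\,\zeta\big((\xi-r)/h\big).
\]
Suppose that $D^*\doteq\max_{[0,t]}|D|\ge h$. Lemma \ref{l:two}(ii), with $D^*$ in place of $h$, gives $|\dot D-\dot D(0)|\le CA^2D^*$ on $[0,t]$. Since $r^2A^2=o(1)$, we get $|D-D_0|\le o(1)\,D^*$. As $|D_0|$ is nondecreasing, it follows that $D^*\le2|D_0(t)|$, and hence
\bel{DD}
D(t)=(1+o(1))\,D_0(t),\qquad \dot D(t)\ge\dot D(0)-CA^2|D(t)| .
\eeq
For $Y=X_1$ this yields
\bel{pp}
p(t)~=~(1+o(1))\,h\qquad\hbox{for }0\le t\le r^2 .
\eeq

Next let $4h\le|z|\le r/8$, and take for $Y$ a backward characteristic through $(t,X_2(t)+z)$. In every case $\dot D(0)\ge0$. If $4h\le z\le rt/2$, then (\ref{DD}) forces $r\le\xi\le r+h$, and so $t\dot D(0)\ge D_0(t)-h\ge z/2$. Thus $\psi(z)\doteq u(t,X_2(t)+z)-u(t,X_2(t))$ satisfies
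\bel{psi}
\psi(z)~\ge~\frac z{2t}\,\chi_{[4h,\,rt/2]}(z)-CA^2|z|\qquad\hbox{for }4h\le|z|\le r/8,
\eeq
where $\chi_E$ is the indicator function of $E$.
\medskip

{\bf 3.} Let $t_0\doteq8h/r$ and $t_0\le t\le r^2$. For the Hilbert kernel,
\[
\dot w(t)~=~g(t,X_1)-g(t,X_2)~=~\frac1\pi\,{\rm p.v.}\!\int\psi(z)\Big(\frac1z-\frac1{z+p(t)}\Big)dz .
\]
By Lemma \ref{l:two}(i), with $8h$ in place of $h$, the region $|z|<4h$ contributes $\O(1)\cdot h/t$. The region $|z|>r/8$ contributes $\O(1)\cdot h/r$. In between, the kernel $p/(z(z+p))$ is positive, and we can use (\ref{psi}). Recalling (\ref{pp}), we obtain
\[
\dot w(t)~\ge~\frac p{2\pi t}\int_{4h}^{rt/2}\frac{dz}{z+p}-Ch\Big(\frac1t+A^3\Big)~\ge~\frac h{10\,t}\ln\frac t{t_0}-Ch\Big(\frac1t+A^3\Big).
\]
We have $w(0)=0$, so $|w(t_0)|\le ChA|\ln r|$ by Lemma \ref{l:two}(ii). Since $\ln(r^2/t_0)=(1+o(1))A$, integration over $[t_0,r^2]$ gives
\[
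w(r^2)~\ge~\Big(\frac1{20}-o(1)\Big)hA^2~=~(5-o(1))\,\frac hr\,.
\]

{\bf 4.} For $r^2\le t\le t_*=r/2$, as long as $w>0$ we have $0<p\le2h$. Lemma \ref{l:two}(ii) then gives
\[
|w(t)-w(r^2)|~\le~ChA|\ln r|~=~o(1)\cdot h/r .
\]
Hence $w\ge(5-o(1))h/r$ and $p>0$ on all of $[r^2,r/2]$. On the other hand, $\dot p=-w$ and (\ref{pp}) imply $p(r/2)\le(1-5/2+o(1))h<0$. This contradiction proves the theorem.
\endproof

\appendix
\section{Local bounds for the singular integral}

The following are local forms of classical estimates. We include proofs because the dependence of the constants matters. Here $C$ depends only on $K$ and, in Lemma \ref{A2}, on $\gamma$.

\begin{lemma}\label{A1}
Let $1/4\le\beta<1$ and $0<d\le1$. Assume that $\|v\|_{\LL^2(\R)}+\|v\|_{\LL^\infty([x_0-2,x_0+2])}\le M$, and that $|v(x)-v(x')|\le M(|x-x'|/d)^\beta$ on $[x_0-d,x_0+d]$. Then, for $x,x'\in[x_0-d/4,x_0+d/4]$,
\[
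|\G[v](x)|\le CM\big(1+|\ln d|\big),\qquad |\G[v](x)-\G[v](x')|\le\frac{CM}{1-\beta}\Big(\frac{|x-x'|}d\Big)^\beta .
\]
\end{lemma}
{\bf Proof.} Since $K_1$ is odd,
\[
\G[v](x)=\int_{|z|<d/2}K(z)\big[v(x-z)-v(x)\big]dz+v(x)\int_{|z|<d/2}K_2(z)\,dz+\int_{|z|>d/2}K(z)v(x-z)\,dz .
\]
The first two terms are bounded by $CM$. In the third, use the $\LL^\infty$ bound for $|z|<1$ and the $\LL^2$ bound for $|z|>1$. This proves the first estimate.

For the second, let $\phi\doteq\eta(2(\cdot-x_0)/d)\,v$. On $[x_0-d/4,x_0+d/4]$ the derivative of $\G[v-\phi]$ is bounded by $CM/d$, by {\bf (H2)}. The $\beta$-H\"older seminorm of $\phi$ on $\R$ satisfies $[\phi]\le CMd^{-\beta}$. Put $h=|x-x'|$, $K^0\doteq\eta(\cdot/h)K$ and $K^\infty\doteq K-K^0$. As above,
\[
{\rm p.v.}\,K^0*\phi~=~c_h\phi+\O(1)\cdot[\phi]h^\beta,\qquad |c_h|\le\|K_2\|_{\LL^1}.
\]
The function $(K^\infty)'$ has integral zero, vanishes for $|z|<h$, and is bounded by $Cz^{-2}$. Hence
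\[
|(K^\infty*\phi)'|~\le~C[\phi]\int_h^\infty z^{\beta-2}dz~=~\frac{C[\phi]h^{\beta-1}}{1-\beta}\,.
\]
Adding the increments of the three pieces between $x$ and $x'$ gives the result.
\endproof

\begin{lemma}\label{A2}
Let $0<d\le r\le1$, $0\le\gamma<1$ and $I=[x-r/2,x+r/2]$. Assume that $v\in\LL^2(\R)\cap H^2(I)$ and
\[
\|v'\|_{\LL^\infty(I)}\le B,\qquad \|v''\|_{\LL^2(I)}\le Bd^{-1/2},\qquad |v(x+z)|\le Br\big(1+|z|/r\big)^\gamma\quad\hbox{for all }z .
\]
Then $|\G[v]'(x)|\le CB(1+|\ln d|)$.
\end{lemma}
{\bf Proof.} Let $\phi\doteq\eta(4(\cdot-x)/r)\,v$. By {\bf (H2)},
\[
|\G[v-\phi]'(x)|~\le~C\int_{|z|>r/4}z^{-2}Br\big(1+|z|/r\big)^\gamma dz~\le~CB .
\]
Moreover $\phi'$ is supported in $I$, with $|\phi'|\le CB$ and $\|\phi''\|_{\LL^2}\le CBd^{-1/2}$. Since $\G[\phi]'=\G[\phi']$, it remains to apply Lemma \ref{A1} to $\phi'$, with $\beta=1/2$.
\endproof

\begin{lemma}\label{A3}
If $0<d<\delta\le1$ and $v\in\LL^2(\R)\cap H^2(\Omega_{\delta-d})$, then
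\[
\|\G[v]\|_{H^2(\Omega_\delta)}~\le~C\big(\|v\|_{H^2(\Omega_{\delta-d})}+d^{-2}\|v\|_{\LL^2(\R)}\big).
\]
\end{lemma}
{\bf Proof.} Take a smooth cutoff $\vartheta$, equal to $0$ for $|x|\le\delta-d$ and to $1$ for $|x|\ge\delta-d/2$, with $|\vartheta^{(i)}|\le Cd^{-i}$ for $i\le2$. On a half line one has $\|v'\|_{\LL^2}\le C(d\|v''\|_{\LL^2}+d^{-1}\|v\|_{\LL^2})$. So $\|\vartheta v\|_{H^2(\R)}$ is bounded by the right side of the claimed inequality. The same is true of $\|\G[\vartheta v]\|_{H^2(\R)}$, because $\G$ is bounded on $\LL^2$ and commutes with derivatives.

On $\Omega_\delta$, for $i=1,2$, the $i$-th derivative of $\G[(1-\vartheta)v]$ is the convolution of $(1-\vartheta)v$ with $K^{(i)}\chi_{\{|z|>d/2\}}$. This kernel has $\LL^1$ norm at most $Cd^{-i}$. Young's inequality and (\ref{CZ}) finish the proof.
\endproof

\end{document}
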